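# Standard pairs of circuit ideals by localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, Jensen and Thomas characterized the standard pairs of the monomial initial ideals of a circuit ideal. They deduced that certain polytopes are the exact obstruction to equality of the circuit ideal and the toric ideal. We derive both results from one membership test in a localized polynomial ring, without fiber graphs, Gröbner bases or Stanley–Reisner theory. We also replace the asymptotic count in their theorem on embedded primes by a short extremal argument, which gives a stronger conclusion.

## 1. Statements

Let $A$ be an integer $d\times n$ matrix of rank $d$ with columns $a_1,\dots,a_n$. Assume that $L=\ker_{\mathbb Z}A$ meets $\mathbb N^n$ only in $0$, so that each fiber $\{p\in\mathbb N^n:Ap=b\}$ is finite. Let $B$ be a matrix whose columns are a basis of $L$. Write $w=w^+-w^-$ for the decomposition of a vector into its positive and negative parts.

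Let $k$ be any field, and grade $S=k[x_1,\dots,x_n]$ by $\deg x_i=a_i$. The *toric ideal* $I$ is the kernel of $x_i\mapsto t^{a_i}$. It is prime, and is spanned by the differences $x^p-x^q$ with $Ap=Aq$. A *circuit* is a primitive nonzero vector of $L$ with minimal support. The *circuit ideal* $I_C$ is generated by the binomials $x^{c^+}-x^{c^-}$ of all circuits $c$.

Throughout, **$J\subseteq I$ is an ideal generated by differences of monomials**. The main case is $J=I_C$.

Fix $\omega\in\mathbb R^n$. The *weight* of $x^p$ is $\omega\cdot p$, and $\operatorname{in}(f)$ is the sum of the heaviest terms of $f$. Assume that $\omega$ is *generic*, meaning only that the initial ideals
$$M=\operatorname{in}(J)\ \subseteq\ M'=\operatorname{in}(I)$$
are monomial ideals. The regular triangulation $\Delta_\omega$ consists of the sets $\sigma\subseteq[n]$ for which some $y\in\mathbb R^d$ satisfies
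$$y\cdot a_j=\omega_j\quad(j\in\sigma),\qquad y\cdot a_j<\omega_j\quad(j\notin\sigma).\tag{1}$$

Let $\mathbb N^\sigma$ be the set of vectors in $\mathbb N^n$ supported in $\sigma$, and put $x_\sigma=\prod_{i\in\sigma}x_i$. If $\operatorname{supp}u\cap\sigma=\emptyset$, the *pair* $(x^u,\sigma)$, of *type* $\sigma$, is the set $\{x^{u+m}:m\in\mathbb N^\sigma\}$. The *standard pairs* of a monomial ideal are the inclusion-maximal pairs disjoint from it [STV]. A *CSP* (circuit-specific standard pair) is a standard pair of $M$ that is not a standard pair of $M'$.

For arbitrary $u\in\mathbb N^n$, $\sigma\subseteq[n]$ and $z\in\mathbb Z^{n-d}$, put
$$Q(u,\sigma)=\{\zeta\in\mathbb R^{n-d}:\ (B\zeta)_i\le u_i\text{ for }i\notin\sigma,\ \ \omega\cdot B\zeta\ge0\},$$
$$m_z=(u-Bz)^-,\qquad f_{u,z}=x^{u+m_z}-x^{u+m_z-Bz}\in I.$$
In [BJT], the polyhedron $Q(u,\sigma)$ is written $Q^{\bar\sigma}_{u,\omega}$.

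**Theorem A.**

**(a)** A pair $(x^u,\sigma)$ is a standard pair of $M$ if and only if both of the following hold:

- (i) every nonzero lattice point $z\in Q(u,\sigma)$ has $f_{u,z}\notin(J:x_\sigma^\infty)$;
- (ii) for each $i\notin\sigma$, some nonzero lattice point $z\in Q(u,\sigma\cup\{i\})$ has $f_{u,z}\in(J:x_{\sigma\cup\{i\}}^\infty)$.

**(b)** The pair is a CSP if and only if (i) and (ii) hold and $Q(u,\sigma)$ contains a nonzero lattice point.

**(c)** $J\ne I$ if and only if a CSP exists.

**(d)** If $J\supseteq I_C$, then for every standard pair $(x^u,\sigma)$ of $M$, the polyhedron $Q(u,\sigma)$ is bounded and $\sigma\in\Delta_\omega$.

For $J=I_C$, the polytope $Q(u,\sigma)$ of a CSP is called a *CSP polytope*. Since (c) holds for each generic $\omega$, it gives the **obstruction theorem**, that the following are equivalent:

- $I_C\ne I$;
- a CSP polytope exists for some generic $\omega$;
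- a CSP polytope exists for every generic $\omega$.

Record a face of $\operatorname{cone}(A)$ as the set $\tau$ of indices of the columns lying on it, and put $P_\tau=\langle x_i:i\notin\tau\rangle$. A *witness* for an associated prime $P$ of $J$ is a polynomial $g$ with $(J:g)=P$.

**Theorem B.** Suppose that $J\supseteq I_C$, that $\tau$ is a proper face of $\operatorname{cone}(A)$ (possibly $\tau=\emptyset$), and that $P=P_\tau+I$ is an associated prime of $J$. Let $\beta\subseteq\tau$ be **any** member of $\Delta_\omega$ whose columns form a basis of the linear span of this face. Then there is a CSP of type $\beta$. Moreover, $P$ has a witness $g$ such that every monomial of $\operatorname{in}(g)$ lies on a CSP of type $\beta$.

## 2. Previous work and what is new

For $J=I$, Theorem A(a) is due to Hoşten and Thomas [HT1]. For $J=I_C$, Theorem A is the main result of Bogart, Jensen and Thomas [BJT, Theorem 3.11, Corollary 3.14, Theorem 3.21]. Numbers and comparisons refer to the arXiv version of that paper. Later work gives criteria for $I_C=I$ in special classes of configurations [MV, OH]. I know of no other proof of the general theorem.

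**The proof of Theorem A.** In [BJT], part (a) takes four separate arguments: necessity of (i), necessity of (ii), disjointness from $M$, and maximality. The proof rests on directed fiber graphs built from reduced Gröbner bases, a connectivity theorem from [DES], and a lemma on unique sinks. Here, (i) and (ii) are both instances of one equivalence, Lemma 2. The proof of (a)–(c) uses none of those tools, and it allows ties between weights.

For (d), [BJT] uses four ingredients:

- equality of the radicals of $M$ and $M'$;
- the Stanley–Reisner description of that radical;
- the correspondence between standard pairs and associated primes;
- a boundedness theorem from [HT2].

Here both claims in (d) follow from one inequality, using two classical facts about linear inequalities.

**Theorem B.** Eisenbud and Sturmfels [ES] showed that every associated prime of $I_C$ has the form $P_\tau+I$. When such a prime is embedded, [BJT, Theorem 4.4] gives a CSP and a witness for *some* full-dimensional simplex $\beta$ in $\tau$. That proof constructs $N^{\dim\tau}$ normal forms, bounds their exponents, and compares growth rates. We choose a single lightest witness, and obtain the conclusion for *every* such simplex. To my knowledge this strengthening is new.

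**Borrowed ideas.** Lemma 1 is a standard property of binomial ideals (compare [ES]). Lemma 3 is also known; see the remark in [Al, §2.3]. Both are proved below. Inverting variables and passing to reduced costs are familiar from the theory of group relaxations [St, §12.D; Th]. Conformal decomposition into circuits and the elementary operations on witnesses are also used in [BJT]. No result of [BJT] is assumed.

## 3. Proof of Theorem A

Let $S_\sigma=S[x_\sigma^{-1}]$, a subring of the Laurent polynomial ring. For an ideal $K\subseteq S$, put $K_\sigma=KS_\sigma$. Thus a Laurent polynomial $f$ lies in $K_\sigma$ exactly when $x^mf\in K$ for some $m\in\mathbb N^\sigma$. In particular, $K_\sigma\cap S=(K:x_\sigma^\infty)$.

**Lemma 1.** We have $x^p\in M$ if and only if $x^p-x^q\in J$ for some $q\ne p$ with $\omega\cdot q\le\omega\cdot p$. In that case $q$ can be chosen with $\omega\cdot q<\omega\cdot p$.

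*Proof.* Given such a $q$, the monomial $x^p$ is a term of $\operatorname{in}(x^p-x^q)$, so it lies in the monomial ideal $M$.

Conversely, let $x^p\in M$. Write $x^p=\sum_j\operatorname{in}(f_j)$ with $f_j\in J$ and all summands of weight $\omega\cdot p$. Then $f=\sum_jf_j$ has $\operatorname{in}(f)=x^p$. Consider the linear functional on $S$ that adds the coefficients of all monomials congruent to $x^p$ modulo $J$. It kills the differences of monomials in $J$. These span $J$, so it kills $f$. Hence $f$ contains a second monomial congruent to $x^p$, and this monomial is strictly lighter. ∎

The next lemma is the membership test. It puts no condition on $\sigma$ or on the support of $u$, so it applies to both (i) and (ii).

**Lemma 2.** For all $u\in\mathbb N^n$ and $\sigma\subseteq[n]$,
$$x^u\in M_\sigma\iff f_{u,z}\in(J:x_\sigma^\infty)\text{ for some nonzero lattice point }z\in Q(u,\sigma).$$

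*Proof.* Let $m$ range over $\mathbb N^\sigma$, and let $z$ range over the nonzero integer vectors with $\omega\cdot Bz\ge0$. By Lemma 1, with $p-q\in L$ written as $Bz$,
$$\begin{aligned}
x^u\in M_\sigma
&\iff x^{u+m}\in M&&\text{for some }m\\
&\iff x^m(x^u-x^{u-Bz})\in J&&\text{for some }m,z\\
&\iff x^u-x^{u-Bz}\in J_\sigma&&\text{for some }z.
\end{aligned}$$
The last binomial belongs to the ring $S_\sigma$ exactly when $z\in Q(u,\sigma)$. In that case $x^{m_z}$ is a unit of $S_\sigma$, and multiplication by it turns the binomial into the polynomial $f_{u,z}$. ∎

Let $[p,\sigma]$ be the unique pair of type $\sigma$ containing $x^p$. It consists of the monomials whose exponents agree with $p$ outside $\sigma$.

**Lemma 3.** The pair $[p,\sigma]$ is standard for a monomial ideal $K$ if and only if $x^p\notin K_\sigma$ and $x^p\in K_{\sigma\cup\{i\}}$ for all $i\notin\sigma$.

*Proof.* The pairs containing $[p,\sigma]$ are the $[p,\rho]$ with $\rho\supseteq\sigma$. Such a pair meets $K$ exactly when $x^p\in K_\rho$, and $K_\rho$ grows with $\rho$. ∎

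**Proof of (a).** By Lemma 2, condition (i) says that $x^u\notin M_\sigma$, and (ii) says that $x^u\in M_{\sigma\cup\{i\}}$ for all $i\notin\sigma$. Apply Lemma 3. ∎

**Proof of (b).** Suppose that $[p,\sigma]$ is standard for $M$. Since $M\subseteq M'$, the second condition of Lemma 3 also holds for $M'$. Therefore
$$[p,\sigma]\text{ is a CSP}\iff x^p\in M'_\sigma.\tag{2}$$
Now apply Lemma 2 with $I$ in place of $J$. Every $f_{u,z}$ lies in $I$, so $x^u\in M'_\sigma$ exactly when $Q(u,\sigma)$ contains a nonzero lattice point. ∎

**Proof of (c).** If $J=I$, there is no CSP. Otherwise take $x^p-x^q\in I\setminus J$. As fibers are finite, we may assume that each of the two monomials is lightest in its class modulo $J$. By Lemma 1, neither lies in $M$. At least one of them, say $x^p$, lies in $M'$. Choose $\sigma$ maximal with $x^p\notin M_\sigma$. Then $[p,\sigma]$ is a CSP by Lemma 3 and (2). ∎

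**Proof of (d).** We use two classical facts.

- *Conformal decomposition* [Ro]. Every nonzero $w\in\ker_{\mathbb R}A$ is a positive combination of circuits $c$ with $\operatorname{supp}c^\pm\subseteq\operatorname{supp}w^\pm$.
- *Farkas' lemma in Motzkin's form* [Sc, §7.8]. If (1) has no solution, then some nonzero $w\in\ker_{\mathbb R}A$ has $\operatorname{supp}w^+\subseteq\sigma$ and $\omega\cdot w\ge0$.

We claim that
$$\omega\cdot w<0\quad\text{for all nonzero }w\in\ker_{\mathbb R}A\text{ with }\operatorname{supp}w^+\subseteq\sigma.\tag{3}$$
By the first fact it suffices to check circuits. If a circuit $w$ violated (3), Lemma 1 would give $x^{w^+}\in M$. This monomial is a unit of $S_\sigma$, contradicting $x^u\notin M_\sigma$.

With $w=B\zeta$, (3) says that the recession cone of $Q(u,\sigma)$ is zero, so $Q(u,\sigma)$ is bounded. By the second fact, (3) also gives $\sigma\in\Delta_\omega$. ∎

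## 4. Proof of Theorem B

Below, "homogeneous" refers to the grading by $A$. We first note two elementary facts.

- *A homogeneous witness exists.* Let $f$ be a witness with homogeneous components $f_b$. Since $J$ and $P$ are homogeneous, $P=\bigcap_b(J:f_b)$. Being prime, $P$ equals one of these ideals.
- *If $g$ is a witness and $m\in\mathbb N^\tau$, then every polynomial congruent to $x^mg$ modulo $J$ is a witness.* Because $\tau$ is a face, the point with coordinates $1$ on $\tau$ and $0$ elsewhere is a zero of $P$. Thus $x^m\notin P$, and $(J:x^mg)=(P:x^m)=P$.

Since $\beta\in\Delta_\omega$, we may subtract a vector in the row space of $A$ from $\omega$ to arrange that
$$\omega_j=0\quad(j\in\beta),\qquad\omega_j>0\quad(j\notin\beta).$$
This preserves the initial forms of homogeneous polynomials, and hence preserves $M$ and $M'$. Now the weights of monomials take only finitely many values below any bound.

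We can therefore choose a homogeneous witness $g$ for which $\operatorname{in}(g)$ has the least weight and, subject to that, the fewest terms. Let $x^p$ be any monomial of $\operatorname{in}(g)$. By Lemma 3 and (2), the following three statements show that $[p,\beta]$ is a CSP.

1. **$x^p\notin M_\beta$.** Otherwise, by Lemma 1, some $x^{p+m}$ with $m\in\mathbb N^\beta$ is congruent modulo $J$ to a strictly lighter monomial $x^q$. Replace $x^{p+m}$ by $x^q$ in $x^mg$. The result is a homogeneous witness. Since $x^m$ has weight zero, its initial form is lighter than $\operatorname{in}(g)$, or has the same weight and fewer terms. This contradicts the choice of $g$.

2. **$x^p\in M_{\beta\cup\{i\}}$ for all $i\notin\beta$.** If $i\notin\tau$, then $x_ig\in J$, so $x_ix^p\in M$. If $i\in\tau$, the columns indexed by $\beta\cup\{i\}$ are dependent, so this set supports a circuit. One of its two monomials lies in $M$, and that monomial is a unit of $S_{\beta\cup\{i\}}$.

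3. **$x^p\in M'$.** Since $\tau$ is proper, there is an index $i\notin\tau$, and $x_ig\in J\subseteq I$. The prime $I$ contains no variable, so $g\in I$. ∎

For generic $\omega$, the members of $\Delta_\omega$ index linearly independent columns, and their cones triangulate $\operatorname{cone}(A)$ [St, Chapter 8]. They therefore triangulate each face, so a set $\beta$ as in Theorem B always exists. It lies in $\tau$, lies in no smaller face, and has cardinality equal to the dimension of the face. These are the three conditions of [BJT, Theorem 4.4], which thus follows in full.

## 5. Two remarks

**An example of the stronger conclusion.** In [BJT, Example 4.7], the faces $\{1,2,5\}$ and $\{2,3,6\}$ index embedded primes. The reverse lexicographic order used there splits them into the simplices $\{1,5\},\{2,5\}$ and $\{2,6\},\{3,6\}$. The earlier theorem guarantees one CSP type in each face. Theorem B guarantees all four, and all four appear in the computation reported there.

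**The hypothesis on $J$ is needed.** Remark 3.12 of [BJT] asserts part (a) for every ideal between $I_C$ and $I$. It must be restricted to ideals generated by differences of monomials.

To see this, take $A=(3\ 4\ 5)$ in characteristic zero, with variables $a,b,c$. The monomials of degree $17$ form three classes modulo $I_C$, represented by $a^4c$, $a^3b^2$ and $abc^2$. Put
$$K=I_C+\langle a^4c+a^3b^2-2abc^2\rangle\subseteq I,$$
and let $J$ be generated by the differences of monomials in $K$. All such differences of degree at most $17$ lie in $I_C$, so $J\subsetneq K$.

For $\omega$ generic for both ideals, $\operatorname{in}(J)$ and $\operatorname{in}(K)$ therefore have different standard pairs. All types involved lie in $\Delta_\omega$, because the proof of (d) uses only that the pair is disjoint from $\operatorname{in}(J)$. But conditions (i) and (ii) are identical for $J$ and $K$. Since (a) holds for $J$, it fails for $K$.
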